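\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=30mm]{geometry}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sph}{\mathbb S}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\Bl}{\mathcal B_{\mathrm{lac}}}
\newcommand{\Rad}{\mathcal R}
\newcommand{\I}{\mathcal I}
\newcommand{\Nn}{\mathcal N}
\newcommand{\Ex}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\dist}{\operatorname{dist}}

\title[Sharp growth at the $H^1\times H^1$ endpoint]
{Sharp growth of the $H^1\times H^1\longrightarrow L^{1/2,\infty}$ norm of
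lacunary bilinear spherical maximal functions and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Bilinear spherical averages, lacunary maximal functions,
Hardy spaces, Zygmund classes, endpoint estimates}

\begin{document}

\begin{abstract}
Lee, Li, Wen and Wu showed that the bilinear spherical maximal operator
over a suitable set of $N$ dyadic radii has norm at least $c_d\log N$ from
$H^1(\R^d)\times H^1(\R^d)$ to $L^{1/2,\infty}(\R^d)$. We prove that the
exact order of this norm is $N$, for every $d\geq1$ and every set of $N$
dyadic radii. The same is true with $L^1$ in place of $H^1$. For $d\geq2$
we also find the sharp substitute for the endpoint estimate among the
Zygmund classes: the lacunary operator satisfies a weak-type inequality on
$L(\log L)^a\times L(\log L)^b$ if and only if $a+b\geq1$. It follows that,
for $d\geq2$, the pair $(1,1)$ is the only pair of exponents in
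$[1,\infty]^2$ at which the weak-type H\"older estimate fails.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}

For $d\geq2$, the spherical maximal operator is bounded on $L^p(\R^d)$
exactly when $p>d/(d-1)$, by the theorems of Stein \cite{Stein1976} and
Bourgain \cite{Bourgain}. If only dyadic radii are allowed, every $p>1$ is
admissible \cite{Calderon,CoifmanWeiss}. Near $L^1$, the lacunary operator
satisfies weak-type estimates on $L\log L$ (Christ and Stein
\cite{ChristStein}), on the Hardy space $H^1$ (Christ \cite{Christ}), and on
$L\log\log L$ (Seeger, Tao and Wright \cite{STW}). Cladek and Krause
\cite{CK} improved the last result further.

Let $d\geq1$ and let $\sigma$ be the rotation invariant probability measure
on $\Sph^{2d-1}\subset\R^d\times\R^d$. For $R>0$ and $E\subset2^{\Z}$, put
\[
 \A_R(f,g)(x)=\int_{\Sph^{2d-1}}f(x-Ry)g(x-Rz)\,d\sigma(y,z),\qquad
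 \B_E(f,g)=\sup_{R\in E}|\A_R(f,g)|,
\]
and write $\Bl$ when $E=2^{\Z}$. Jeong and Lee \cite{JeongLee} studied the
supremum over all radii by a slicing formula. The operator $\Bl$ maps
$L^p\times L^q$ into $L^r$ for $p,q>1$ and $1/r=1/p+1/q$. This is due to
Borges and Foster \cite{BF} for $d\geq2$, and to Christ and Zhou
\cite{ChristZhou} for $d=1$. The strong estimate is false if $p=1$ or $q=1$
\cite{Vergara,ChristZhou}. The survey \cite{Borges} describes the subject.

Lee, Li, Wen and Wu \cite{LLWW} discovered that Christ's theorem has no
bilinear analogue. For each large $N$ they constructed a set $E_N$ of $N$
dyadic radii such that
\[
 \|\B_{E_N}\|_{H^1\times H^1\to L^{1/2,\infty}}\geq c_d\log(N+1),
\]
where $\|F\|_{L^{1/2,\infty}}=\sup_{\lambda>0}\lambda|\{|F|>\lambda\}|^2$.
They left the sharpness of the logarithm open. In the other direction,
summing the single-radius estimates of Iosevich, Palsson and Sovine
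\cite{IPS} ($d\geq2$) and Wei \cite{Wei} ($d=1$) gives the upper bound
$C_dN^2$. For $d\geq2$ and $N$ consecutive radii, Vergara \cite{Vergara}
proved the lower bound $c_dN$ for the strong $L^1\times L^1\to L^{1/2}$
norm. This gives no lower bound for the weak norm.

\textbf{Question.} How does the $H^1\times H^1\to L^{1/2,\infty}$ norm of
$\B_E$ depend on $E$?

Our main theorem answers this question up to constants depending only on $d$.

\begin{theorem}\label{thm:main}
Let $d\geq1$. There are constants $c_d,C_d>0$ such that the following holds
for every $N\geq1$ and every set $E$ of $N$ dyadic radii.
\begin{enumerate}
\item[(a)] There are nonzero real $f,g\in C_c^\infty(\R^d)$, each a finite
linear combination of smooth $H^1$-atoms, such that
\[
 \|\B_E(f,g)\|_{L^{1/2,\infty}}\geq c_dN\|f\|_{H^1}\|g\|_{H^1}.
\]
\item[(b)] For all $f,g\in L^1(\R^d)$,
\[
 \|\B_E(f,g)\|_{L^{1/2,\infty}}\leq C_dN\|f\|_{1}\|g\|_{1}.
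\]
\end{enumerate}
Consequently,
$\|\B_E\|_{H^1\times H^1\to L^{1/2,\infty}}\approx
\|\B_E\|_{L^1\times L^1\to L^{1/2,\infty}}\approx\#E$.
\end{theorem}

The method also determines how much integrability restores the endpoint.
Put $\Phi_a(t)=t\log^a(e+t)$.

\begin{theorem}\label{thm:orlicz}
Let $d\geq2$ and $a,b\geq0$.
\begin{enumerate}
\item[(a)] If $a+b\geq1$, there is a constant $C$ such that, for all $f,g$,
\begin{equation}\label{eq:modular}
 |\{\Bl(f,g)>C\}|\leq C\int_{\{|f|>1\}}\Phi_a(|f|)
 +C\int_{\{|g|>1\}}\Phi_b(|g|).
\end{equation}
\item[(b)] If $a+b<1$, there are compactly supported $f,g\geq0$ with
$\Phi_a(f),\Phi_b(g)\in L^1$ such that $\Bl(f,g)=\infty$ on a set of
positive measure.
\end{enumerate}
\end{theorem}

In particular, the $L\log\log L$ theorem of \cite{STW} has no bilinear
analogue either.

\begin{corollary}\label{cor:range}
Let $d\geq2$, $1\leq p,q\leq\infty$ and $1/r=1/p+1/q$. Then $\Bl$ is bounded
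from $L^p\times L^q$ to $L^{r,\infty}$ if and only if $(p,q)\neq(1,1)$.
\end{corollary}

On the edge $p=1$, slicing gives this estimate for $q>d/(d-1)$
\cite{JeongLee,Vergara}. The corollary covers the rest of the edge, about
which Borges and Foster asked in \cite{BF}. We do not treat the case $d=1$
of Theorem~\ref{thm:orlicz} and Corollary~\ref{cor:range}, or the $k$-linear
operators of \cite{LLWW}.

\textbf{Strategy of the proof.}
Two small atoms at $u$ and $v$ produce an average that lives near the sphere
$\{x:|x-u|^2+|x-v|^2=R^2\}$. To gain the factor $N$, the pairs with
$|u-v|\approx R$ should produce the height $N$ on a set of measure about
$1/N$, for each $R\in E$. In \cite{LLWW} the height is governed by the
product of two coefficients, and at the $j$th radius it has the desired
size for a proportion $1/j$ of the pairs. We replace atoms by clusters of
atoms. If $h$ is short and orthogonal to $u-v$, then $(u+h,v-h)$ has
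almost the same sphere as $(u,v)$. The number of such coincidences, and
hence the height, can be prescribed separately for each pair of clusters.
We place the clusters near rational points, so that one lattice contains
all the vectors $h$ that a given cluster needs.

From \cite{LLWW} we take the atom with nonnegative Fourier transform, the
second moment argument for a counting function, the use of random signs,
and, in Section~\ref{sec:applications}, the idea of putting binary labels on
a tree of cubes. When $d=1$, the average has a fold. It gives a short proof
of the lower bound, and it is the main difficulty in the upper bound.

\textbf{Organization.}
Section~\ref{sec:notation} collects notation and elementary facts.
Section~\ref{sec:placement} reduces lower bounds to a problem about Radon
transforms, which Section~\ref{sec:clusters} solves with clusters of atoms.
Section~\ref{sec:completion} finishes the proof of Theorem~\ref{thm:main}
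for $d\geq2$, and Section~\ref{sec:one} treats $d=1$.
Theorem~\ref{thm:orlicz} and Corollary~\ref{cor:range} are proved in
Section~\ref{sec:applications}.

\section{Notation and outline of the proof}\label{sec:notation}

Implicit constants depend only on $d$, unless indicated otherwise. We write
$M$ for the centered Hardy--Littlewood maximal operator, $d\zeta$ for the
uniform probability measure on $\Sph^{d-1}$, and $\omega=(y,z)$ for points
of $\Sph^{2d-1}$. The cube $cU$ is the concentric dilate of the cube $U$.
The norms in Theorem~\ref{thm:main} do not change when $E$ is multiplied by
a power of $2$.

\subsection{The sphere of a pair}
For $|u-v|<\sqrt2R$ and $\zeta\in\Sph^{d-1}$, put
\[
 r=\Bigl(\frac{R^2}2-\frac{|u-v|^2}4\Bigr)^{1/2},\qquad
 x=\frac{u+v}2+r\zeta,\qquad
 \omega_R(u,v,\zeta)=\frac{(x-u,\,x-v)}R.
\]
For every $x\in\R^d$ we have
$|x-u|^2+|x-v|^2-R^2=2(|x-\frac{u+v}2|^2-r^2)$. Apply the coarea formula to
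this function, once in $(u,v)$ and once in $x$. For $d\geq1$ and Borel
$\Theta\geq0$ we get
\begin{multline}\label{eq:coarea}
 \int_{\R^d}\int_{\Sph^{2d-1}}\Theta(x-Ry,x-Rz,\omega)\,d\sigma(\omega)\,dx\\
 =c_dR^{2-2d}\iint_{|u-v|<\sqrt2R}r^{d-2}
 \int_{\Sph^{d-1}}\Theta\bigl(u,v,\omega_R(u,v,\zeta)\bigr)\,d\zeta\,du\,dv.
\end{multline}
Since $x=u+Ry$, the integrand may also depend on $x$.

From now on $d\geq2$, except in Section~\ref{sec:one}. If $e\neq0$ and
$|\tau|\leq|e|/2$, then
\begin{equation}\label{eq:slab}
 |\{\zeta:|\zeta\cdot e-\tau|\leq\delta\}|\lesssim\delta/|e|
 \qquad(\delta>0).
\end{equation}
Suppose that $|u-v|\leq R/8$ and $(y,z)=\omega_R(u,v,\zeta)$. Then
$r\geq0.7R$, and $y,z$ lie within $1/16$ of $(r/R)\zeta$. Hence
$|y|,|z|\geq1/2$. If $\xi\perp\xi'$, then $|\xi-\xi'|=|\xi+\xi'|$ and
\[
 y\cdot\xi+z\cdot\xi'=\frac rR\,\zeta\cdot(\xi+\xi')
 +\frac{v-u}{2R}\cdot(\xi-\xi').
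\]
Thus \eqref{eq:slab} gives
\begin{equation}\label{eq:transversal}
 |\{\zeta:|y\cdot\xi+z\cdot\xi'|\leq\delta\}|\lesssim\frac\delta{|\xi+\xi'|}
 \qquad(\xi\perp\xi').
\end{equation}
One of the two vectors is allowed to be zero.

\subsection{The atom}
Fix a smooth radial $\chi\geq0$ supported in $B(0,1/16)$ with $\int\chi=1$,
and let $\phi=-\Delta(\chi*\chi)$. This is a multiple of an $H^1$-atom. Its
Fourier transform $4\pi^2|\xi|^2\widehat\chi(\xi)^2$ is nonnegative, and is
positive for $0<|\xi|\leq2$. We use the same definition when $d=1$.

For $F,G\in C_c^\infty(\R^d)$, let
\[
 \Rad(F,G)(\omega,t)=\int_{\{y\cdot\alpha+z\cdot\beta=t\}}
 F(\alpha)G(\beta)\,d\mathcal H^{2d-1}(\alpha,\beta).
\]
The function $\psi_\omega=\Rad(\phi,\phi)(\omega,\cdot)$ is supported in
$[-1,1]$. The next lemma is a special case of \cite[Lemma~3.1]{LLWW}.

\begin{lemma}\label{lem:positive}
There is $c_*\in(0,1)$ such that $\psi_\omega(t)\geq c_*$ whenever
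$|t|\leq c_*$ and $|y|,|z|\geq1/2$.
\end{lemma}

\begin{proof}
We have $\psi_\omega(t)=\int_\R e^{2\pi i\lambda t}\widehat\phi(\lambda y)
\widehat\phi(\lambda z)\,d\lambda$. This is continuous in $(\omega,t)$ and
positive at $t=0$. The lemma follows by compactness.
\end{proof}

\subsection{Outline of the proof of Theorem~\ref{thm:main}(a)}

\emph{1. Placement.} We put many very small copies of given functions, called
profiles, at random points. The average of two copies is close to a multiple
of the Radon transform of the two profiles. Proposition~\ref{prop:placement}
gives the factor $N$ if these transforms have height proportional to
$R^{2d-1}$ at distance $R$, and if the centers are well distributed.

\emph{2. Heights.} Lemma~\ref{lem:heights} shows that suitable averages of
translates of $\phi$ have the required heights.

\emph{3. Distribution.} Lemma~\ref{lem:spread} shows that the rational
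centers used in Step~2 are well distributed.

\section{Random placement of profiles}\label{sec:placement}

Let $E\subset(0,1]$ be a set of $N$ dyadic radii.

\begin{definition}
A \emph{configuration} consists of the following data.
\begin{itemize}
\item Finite families $(U_i,\mu_i,F_i)_{i\in I}$ and
$(V_j,\nu_j,G_j)_{j\in J}$. Here $U_i,V_j$ are cubes of a common side $\rho$,
possibly overlapping; $(\mu_i)$ and $(\nu_j)$ are probability vectors; and
the profiles $F_i,G_j\in C_c^\infty(\R^d)$ are real.
\item Pairwise disjoint sets $\Pi_R\subset I\times J$, $R\in E$, such that
$|u-v|\leq R/8$ whenever $(i,j)\in\Pi_R$, $u\in U_i$ and $v\in V_j$.
\item Numbers $H>0$ and $0<\eta\leq1$. We put $H_R=HR^{2d-1}$.
\end{itemize}
A direction $\omega$ is \emph{good} for $(i,j)\in\Pi_R$ if
\begin{equation}\label{eq:good}
 |\{t:|\Rad(F_i,G_j)(\omega,t)|\geq H_R\}|\geq\eta/H_R.
\end{equation}
Let $\pi_{ij}$ be the probability that $\omega_R(u,v,\zeta)$ is good when
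$(u,v,\zeta)$ is uniform in $U_i\times V_j\times\Sph^{d-1}$. The
configuration is \emph{admissible} if
\begin{gather}
 \frac1N\sum_{R\in E}R^{-d}\sum_{(i,j)\in\Pi_R}\mu_i\nu_j\pi_{ij}\geq\eta,
 \label{eq:H1}\\
 \Bigl\|\sum_{(i,j)\in\Pi_R}\mu_i\nu_j\rho^{-2d}
 \A_R(\one_{3U_i},\one_{3V_j})\Bigr\|_2\leq\eta^{-1}\qquad(R\in E).
 \label{eq:H2}
\end{gather}
\end{definition}

Conditions \eqref{eq:good}--\eqref{eq:H2} persist when $\eta$ is decreased.
Let $\Gamma\geq2$ be an upper bound for $H$, $H^{-1}$, $\rho^{-1}$,
$(\min E)^{-1}$ and the $C^1$ norms of the profiles, so large that all
profiles are supported in $B(0,\Gamma)$.

\begin{proposition}\label{prop:placement}
There are $c,C>0$, depending only on $d$, with the following property. Given
an admissible configuration and an integer $n\geq\Gamma^C$, put
$s=H/(Nn^2)$. Then there are functions
\begin{equation}\label{eq:fg}
 f=\frac1n\sum_{l=1}^n\varepsilon_l s^{-d}
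 F_{i_l}\Bigl(\frac{\cdot-u_l}s\Bigr),\qquad
 g=\frac1n\sum_{l=1}^n\delta_l s^{-d}
 G_{j_l}\Bigl(\frac{\cdot-v_l}s\Bigr),
\end{equation}
with $u_l\in2U_{i_l}$, $v_l\in2V_{j_l}$ and $\varepsilon_l,\delta_l=\pm1$,
such that $|\{\B_E(f,g)>cN\}|\geq c\eta^4$.
\end{proposition}

\begin{proof}
Since $s\leq\Gamma^{1-2C}$, we may assume $4s\Gamma\leq\min\{\rho,\min E\}$.
Choose the $2n$ pairs $(i_l,u_l)$, $(j_l,v_l)$ independently. The index
$i_l$ has law $(\mu_i)$, and then $u_l$ is uniform in $2U_{i_l}$. The pair
$(j_l,v_l)$ is chosen in the same way.

If $\omega$ is good for $(i,j)\in\Pi_R$, let $T_{ij}(\omega)$ be the leftmost
part of the set in \eqref{eq:good} that has measure $\eta/H_R$. Otherwise
let $T_{ij}(\omega)$ be empty. Note that
$T_{ij}(\omega)\subset[-2\Gamma,2\Gamma]$. We say that $(l,l')$ \emph{hits}
$x$ if, for some $R$, $\omega$ and $t$,
\begin{equation}\label{eq:hit}
 (i_l,j_{l'})\in\Pi_R,\qquad(x-u_l,x-v_{l'})=(R+st)\omega,\qquad
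 t\in T_{i_lj_{l'}}(\omega).
\end{equation}
Let $\Nn(x)$ be the number of pairs that hit $x$.

\smallskip\noindent\emph{The first moment.}
Polar coordinates in $\R^{2d}$ show that $\Ex\Nn(x)$ is a constant multiple of
\[
 n^2s\sum_{R}\sum_{\Pi_R}\frac{\mu_i\nu_j}{\rho^{2d}}
 \int\!\!\int_{T_{ij}(\omega)}
 \one_{2U_i\times2V_j}\bigl((x,x)-(R+st)\omega\bigr)
 (R+st)^{2d-1}\,dt\,d\sigma(\omega).
\]
The indicator lies between the values of $\one_{U_i\times V_j}$ and
$\one_{3U_i\times3V_j}$ at $(x,x)-R\omega$. Also $R+st\approx R$ and
$n^2sR^{2d-1}\eta/H_R=\eta/N$. The upper bound and \eqref{eq:H2} give the
first of the estimates
\begin{equation}\label{eq:first}
 \|\Ex\Nn\|_2\lesssim1,\qquad X:=\int\Ex\Nn(x)\,dx\gtrsim\eta^2.
\end{equation}
The lower bound, \eqref{eq:coarea} with $r\approx R$, and \eqref{eq:H1} give
the second.

\smallskip\noindent\emph{The second moment.}
The events that $(l,l')$ and $(m,m')$ hit $x$ are independent if $l\neq m$
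and $l'\neq m'$. For fixed $x$, $R$ and $u_l$, condition \eqref{eq:hit}
confines $|x-v_{l'}|^2$ to a subinterval of $[0,4]$ of length $O(s\Gamma)$.
As $d\geq2$, it confines $v_{l'}$ to a set of measure $O(s\Gamma)$. Thus the
probability of a hit, conditioned on either endpoint, is
$O(Ns\Gamma\rho^{-d})$. Since $nNs\Gamma\rho^{-d}\leq\Gamma^{d+2}/n\leq1$,
\[
 \Ex\,\Nn(x)^2\lesssim(\Ex\Nn(x))^2+\Ex\Nn(x).
\]
By Cauchy--Schwarz and \eqref{eq:first},
$\Ex|\{\Nn>0\}|\gtrsim X^2/(1+X)\gtrsim\eta^4$. Fix a sample for which
$|\{\Nn>0\}|\gtrsim\eta^4$.

\smallskip\noindent\emph{The contribution of a hit.}
Suppose that \eqref{eq:hit} holds. Let $A$ be the coefficient of
$\varepsilon_l\delta_{l'}$ in $\A_R(f,g)(x)$, and let
$\kappa=1/\mathcal H^{2d-1}(\Sph^{2d-1})$. Rescaling gives
\[
 A=\frac{\kappa}{n^2sR^{2d-1}}
 \int_{\{|(R+st)\omega-s\xi|=R\}}(F_{i_l}\otimes G_{j_{l'}})(\xi)
 \,d\mathcal H^{2d-1}(\xi).
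\]
Write $\xi=\xi'+\tau\omega$ with $\xi'\perp\omega$. In $B(0,2\Gamma)$, this
sphere is the graph
\[
 \tau=t+R/s-(R^2/s^2-|\xi'|^2)^{1/2},
\]
which is within $O(s\Gamma^3)$ of the hyperplane $\tau=t$ in the $C^1$ norm.
Hence, for some $C_1=C_1(d)$,
\[
 A=\frac{\kappa N}{H_R}
 \bigl(\Rad(F_{i_l},G_{j_{l'}})(\omega,t)+O(s\Gamma^{C_1})\bigr).
\]
Since $H_R\geq\Gamma^{-2d}$, we get $|A|>\kappa N/2$ if $C$ is large.

\smallskip\noindent\emph{The signs.}
With all other signs fixed, $A$ is the mean of
$\varepsilon_l\delta_{l'}\A_R(f,g)(x)$ over the four values of
$(\varepsilon_l,\delta_{l'})$. So, if $\Nn(x)>0$, at least a quarter of all
sign choices give $\B_E(f,g)(x)>\kappa N/2$. By Fubini's theorem, one choice
does so on a set of measure at least $|\{\Nn>0\}|/4$.
\end{proof}

\section{Clusters of atoms}\label{sec:clusters}

Let $E\subset(0,1]$ be a finite set of dyadic radii and $R_0=\min E$. We
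construct an admissible configuration in which $\eta$ depends only on $d$
and every profile is an average of translates of $\phi$. The integer $Q$
below is sufficiently large in terms of $E$. Put
\[
 \rho=Q^{-d-2/3},\qquad L=Q^{d-2/3}.
\]
These exponents are chosen so that
\begin{equation}\label{eq:parameters}
 L\rho Q=Q^{d-1}L^{-1}=\rho^{-1}Q^{-d-1}=Q^{-1/3}.
\end{equation}

\subsection{The centers}
Let $m_0=C_0/R_0$, where $C_0=C_0(d)$ is a large integer. Define
\[
 I=m_0^{-1}\Z^d\cap[0,1)^d,\qquad
 J=\{(q,b):q\in\Z,\ Q\leq q<2Q,\ b\in q^{-1}\Z^d\cap[0,1)^d\}.
\]
For $a\in I$ and $j=(q,b)\in J$, put $\mu_a=m_0^{-d}$ and
$\nu_j=Q^{-1}q^{-d}$. Let $U_a$ and $V_j$ be the cubes of side $\rho$
centered at $a$ and $b$. The sets
\[
 \Pi_R=\{(a,j):R/32<|a-b|\leq R/16\},\qquad R\in E,
\]
are disjoint, and they satisfy the distance condition for large $Q$. Each
$j$ is paired in $\Pi_R$ with about $(m_0R)^d$ points $a$. Therefore
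\begin{equation}\label{eq:pairmass}
 \sum_{(a,j)\in\Pi_R}\mu_a\nu_j\approx R^d.
\end{equation}

\subsection{The profiles}
The vector $w=m_0q(b-a)$ has integer coordinates. Let
$h_{a,j}=(-w_2,w_1,0,\dots,0)$ if this is nonzero, and let $h_{a,j}=e_1$
otherwise. Then
\begin{equation}\label{eq:h}
 h_{a,j}\in\Z^d\setminus\{0\},\qquad h_{a,j}\perp b-a,\qquad
 |h_{a,j}|\leq4m_0Q.
\end{equation}
Put $n_{a,j}=(R/R_0)^{2d-1}$ if $(a,j)\in\Pi_R$, and $n_{a,j}=1$ if $(a,j)$
belongs to no $\Pi_R$. Adjoin one index to $I$, writing $I^*=I\cup\{*\}$.
Put $h_{*,j}=e_1$, and define $n_{*,j}$ by
\[
 \prod_{a\in I^*}n_{a,j}=P:=R_0^{-(2d-1)\#I}.
\]
All the $n_{a,j}$ are positive integers, since the radii are dyadic and at
most $1$. Let $K=8m_0PQ$, so that $K\geq2n_{a,j}|h_{a,j}|$. For parameters
$\theta_a\in[1,2]$, $a\in I^*$, define
\[
 F_a=\frac1{K^d}\sum_{m\in\{1,\dots,K\}^d}\phi(\cdot-L\theta_am),\qquad
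 G_j=\frac1P\sum_k\phi\Bigl(\cdot-L\sum_{a\in I^*}\theta_ak_ah_{a,j}\Bigr).
\]
The second sum is over the integer vectors $k=(k_a)_{a\in I^*}$ with
$0\leq k_a<n_{a,j}$. Finally, put $H=c_*R_0^{1-2d}/(K^dP)$. Thus
\begin{equation}\label{eq:HR}
 H_R=\frac{c_*n_{a,j}}{K^dP}\qquad\text{for }(a,j)\in\Pi_R.
\end{equation}

\subsection{The heights}

\begin{lemma}\label{lem:heights}
Let $\eta\leq2^{-d}c_*^2$, and let the $\theta_a$ be independent and uniform
in $[1,2]$. If $Q$ is large, then $\Ex\,\pi_{aj}\geq1/2$ for all $R\in E$
and $(a,j)\in\Pi_R$.
\end{lemma}

\begin{proof}
Fix $(a,j)\in\Pi_R$, $u\in U_a$ and $v\in V_j$. We omit the index $j$ from
$h$ and $n$. For $\omega=(y,z)=\omega_R(u,v,\zeta)$,
\begin{equation}\label{eq:radonsum}
 \Rad(F_a,G_j)(\omega,t)=\frac1{K^dP}\sum_{m,k}\psi_\omega(t-t_{m,k}),
\end{equation}
where
\[
 t_{m,k}=L\theta_a\,y\cdot m
 +L\sum_{a'\in I^*}\theta_{a'}k_{a'}\,z\cdot h_{a'}.
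\]
Write $k'=(k_{a'})_{a'\neq a}$, and consider the linear form
\[
 T(m',k')=L\theta_a\,y\cdot m'
 +L\sum_{a'\neq a}\theta_{a'}k_{a'}\,z\cdot h_{a'}.
\]
Since $y-z=(v-u)/R$, \eqref{eq:h} gives $(y-z)\cdot h_a=O_E(\rho Q)$. By
\eqref{eq:parameters},
\begin{equation}\label{eq:coincide}
 t_{m,k}=T(m+k_ah_a,k')+O_E(Q^{-1/3}).
\end{equation}
Group the terms of \eqref{eq:radonsum} into classes according to the value of
$(m+k_ah_a,k')$. Call a class \emph{full} if it has $n_a$ members. Since
$K\geq2n_a|h_a|$, there are at least $(K/2)^dP/n_a$ full classes.

We claim that, with probability tending to $1$ in $(\zeta,\theta)$ as
$Q\to\infty$,
\begin{equation}\label{eq:separated}
 |T(m',k')|>4\quad\text{for all integer }(m',k')\neq0
 \text{ with }|m'|_\infty\leq2K,\ |k'|_\infty\leq P.
\end{equation}
If $m'\neq0$, integrate first in $\theta_a$ and then use
\eqref{eq:transversal}. The probability that $|T(m',k')|\leq4$ is at most
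\[
 \int\min\Bigl\{1,\frac8{L|y\cdot m'|}\Bigr\}\,d\zeta
 \lesssim\frac{\log(L|m'|)}{L|m'|}.
\]
If $m'=0$, choose $a'$ with $k_{a'}\neq0$ and integrate first in
$\theta_{a'}$. As $|k_{a'}h_{a'}|\geq1$, the probability is
$O(L^{-1}\log L)$. There are $O_E(1)$ vectors $k'$, and
$\sum_{0<|m'|_\infty\leq2K}|m'|^{-1}\lesssim K^{d-1}$. Hence
\eqref{eq:separated} fails with probability $O_E(Q^{-1/3}\log Q)$, uniformly
in $a,j,u,v$.

Suppose that \eqref{eq:separated} holds, and let $t$ be within $c_*/2$ of the
value of $T$ on a full class. By \eqref{eq:coincide}, the terms of
\eqref{eq:radonsum} from the other classes vanish at $t$. By
Lemma~\ref{lem:positive}, each term from this class is at least $c_*$. So
$\Rad(F_a,G_j)(\omega,t)\geq H_R$, by \eqref{eq:HR}. These $t$ fill disjoint
intervals of total length at least
$c_*(K/2)^dP/n_a=2^{-d}c_*^2/H_R$. Thus $\omega$ is good.
\end{proof}

\subsection{The distribution of the centers}

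\begin{lemma}\label{lem:spread}
If $Q$ is large, the left side of \eqref{eq:H2} is bounded by a constant
depending only on $d$.
\end{lemma}

\begin{proof}
Write $j=(q,b)$ and $j'=(q',b')$. We first show that
\begin{equation}\label{eq:energy}
 \sum_{j,j':\,|b-b'|\leq R}\frac{\nu_j\nu_{j'}}{\rho+|b-b'|}\lesssim R^{d-1}
 \qquad(R\in E).
\end{equation}
Fix $q,q'$, and let $\ell$ be their least common multiple. If $b,b'$ are
independent and uniform on their grids, then $b-b'$ modulo $\Z^d$ is uniform
on $\ell^{-1}\Z^d/\Z^d$. So each $w\in\ell^{-1}\Z^d$ is the value of $b-b'$
with probability at most $\ell^{-d}$. The left side of \eqref{eq:energy} is
therefore at most the average over $q,q'$ of
\[
 \ell^{-d}\Bigl(\rho^{-1}+\sum_{w\in\ell^{-1}\Z^d,\ 0<|w|\leq R}|w|^{-1}\Bigr)
 \lesssim\rho^{-1}\ell^{-d}+R^{d-1}.
\]
Sorting by $t=\gcd(q,q')$, we see that the average of $\ell^{-d}$ is at most
\[
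 Q^{-2d-2}\sum_{t\leq2Q}t^d(2Q/t)^2\lesssim Q^{-d-1}.
\]
By \eqref{eq:parameters}, this proves \eqref{eq:energy} once
$Q^{-1/3}\leq R_0^{d-1}$.

For $(a,j)\in\Pi_R$, a cap of radius $O(\rho/R)$ carries the whole average, so
\[
 \rho^{-2d}\A_R(\one_{3U_a},\one_{3V_j})\lesssim\rho^{-1}R^{1-2d}\one_{S_{a,j}},
 \quad
 S_{a,j}=\bigl\{x:\bigl||x-a|^2+|x-b|^2-R^2\bigr|\leq C\rho R\bigr\}.
\]
The points of $S_{a,j}$ are $x=(a+b)/2+\lambda\zeta$, where $\lambda\geq R/2$
ranges over an interval of length $O(\rho)$. If also $(a,j')\in\Pi_R$ and
$x\in S_{a,j'}$, subtraction gives
\[
 \bigl|\bigl(\lambda\zeta+(a-b')/2\bigr)\cdot(b-b')\bigr|\leq C\rho R.
\]
Since $|a-b'|\leq R/16$, \eqref{eq:slab} yields
$|S_{a,j}\cap S_{a,j'}|\lesssim\rho^2R^{d-1}/(\rho+|b-b'|)$. Put
\[
 W_a=\sum_{j:(a,j)\in\Pi_R}\nu_j\rho^{-2d}\A_R(\one_{3U_a},\one_{3V_j}).
\]
Then
\[
 \|W_a\|_2^2\lesssim R^{1-3d}
 \sum_{j,j':\,b,b'\in B(a,R/8)}\frac{\nu_j\nu_{j'}}{\rho+|b-b'|}.
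\]
The function $W_a$ is supported in $B(a,2R)$, and the points $a$ in any ball
of radius $2R$ have total weight $O(R^d)$. By Cauchy--Schwarz and
\eqref{eq:energy},
\[
 \Bigl\|\sum_a\mu_aW_a\Bigr\|_2^2\lesssim R^d\sum_a\mu_a\|W_a\|_2^2
 \lesssim R^d\cdot R^{1-3d}\cdot R^d\cdot R^{d-1}=1.\qedhere
\]
\end{proof}

\section{Completion of the proof for \texorpdfstring{$d\geq2$}{d>=2}}
\label{sec:completion}

\subsection{The lower bound}
Dilate so that $E\subset(0,1]$, and fix a large $Q$. By
Lemma~\ref{lem:heights} and \eqref{eq:pairmass}, some choice of $\theta$
makes the left side of \eqref{eq:H1} at least a positive constant depending
only on $d$. Together with Lemma~\ref{lem:spread}, this gives an admissible
configuration with $\eta=\eta(d)$. Let $f,g$ be given by
Proposition~\ref{prop:placement}. Each is a finite convex combination of
translates of $\pm s^{-d}\phi(\cdot/s)$. Hence
$\|f\|_{H^1},\|g\|_{H^1}\lesssim1$, whereas
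$\|\B_E(f,g)\|_{L^{1/2,\infty}}\gtrsim N$. This proves
Theorem~\ref{thm:main}(a) for $d\geq2$.

\subsection{The upper bound}

\begin{lemma}\label{lem:L1}
Let $d\geq2$ and $G\subset\{Mf\leq\alpha\}$. Then
$\|\A_R(f,h)\|_{L^1(G)}\lesssim\alpha\|h\|_1$ for all $R>0$.
\end{lemma}

\begin{proof}
In \eqref{eq:coarea} we have $R^{2-2d}r^{d-2}\leq R^{-d}$. Therefore
\[
 \|\A_R(f,h)\|_{L^1(G)}\lesssim\int_{\dist(v,G)\leq R}|h(v)|\,
 R^{-d}\int_{B(v,2R)}|f(u)|\,du\,dv\lesssim\alpha\|h\|_1.\qedhere
\]
\end{proof}

Let $\|f\|_1=\|g\|_1=1$. The maximal theorem and Lemma~\ref{lem:L1} give
\[
 |\{\B_E(f,g)>\lambda\}|\lesssim\alpha^{-1}+N\alpha/\lambda.
\]
The choice $\alpha=(\lambda/N)^{1/2}$ proves Theorem~\ref{thm:main}(b) for
$d\geq2$.

\section{The case \texorpdfstring{$d=1$}{d=1}}\label{sec:one}

Now the weight in \eqref{eq:coarea} is $1/r$. It is singular at the fold
$|u-v|=\sqrt2R$.

\subsection{The lower bound}
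Dilate so that $\min E\geq2^{10}$. Let $\beta$ be a smooth even cutoff, equal
to $1$ on $[-4,4]$ and supported in $[-5,5]$. For small $s>0$, put
\[
 f(u)=\frac1s\phi\Bigl(\frac us\Bigr),\qquad
 g(v)=\sum_{R\in E}R\,\beta\bigl(R(v-\sqrt2R)\bigr)
 \sin\frac{2\pi(v-\sqrt2R)}s.
\]
Each term of $g$ is odd about $\sqrt2R$, and is a bounded multiple of an
atom. So $\|f\|_{H^1}\lesssim1$ and $\|g\|_{H^1}\lesssim N$. Let $R\in E$ and
$|x-R/\sqrt2|\leq1$. Then
\[
 \A_R(f,g)(x)=\frac1{2\pi}\sum_\pm\int\phi(w)
 \frac{g\bigl(x\pm\sqrt{R^2-(x-sw)^2}\bigr)}{\sqrt{R^2-(x-sw)^2}}\,dw.
\]
For the minus sign, the argument of $g$ lies in $[-3,3]$, where $g=0$. Put
$\gamma(x)=x+\sqrt{R^2-x^2}-\sqrt2R$. Both $\gamma$ and $\gamma'$ vanish at
$R/\sqrt2$, and $|\gamma''|\leq3/R$ on our interval. Thus $|\gamma|\leq2/R$,
and the cutoff equals $1$. Expanding in $s$ and using that $\phi$ is even,
we find
\[
 \A_R(f,g)(x)=\frac R{2\pi\sqrt{R^2-x^2}}\,
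 \widehat\phi\Bigl(\frac x{\sqrt{R^2-x^2}}\Bigr)
 \sin\frac{2\pi\gamma(x)}s+O_E(s).
\]
The factor in front of the sine is bounded below, because the argument of
$\widehat\phi$ lies in $[1/2,2]$. As $\gamma'$ has only one zero, the mean of
$\sin^2(2\pi\gamma/s)$ on our interval tends to $1/2$ when $s\to0$. Hence,
for small $s$, $|\A_R(f,g)|>c$ on a subset of measure at least $1/2$. The $N$
intervals are disjoint, so $\|\B_E(f,g)\|_{L^{1/2,\infty}}\gtrsim N^2$. This
proves Theorem~\ref{thm:main}(a).

\subsection{Reductions for the upper bound}
We may assume $N\geq2$. Put $\alpha=\sqrt N$. It suffices to prove
\begin{equation}\label{eq:goal}
 |\{\B_E(f,f)>2\}|\lesssim\alpha\|f\|_1
\end{equation}
for bounded, compactly supported $f\geq0$. Indeed, monotone convergence
extends \eqref{eq:goal} to all integrable $f\geq0$. For
$\|f\|_1=\|g\|_1=1$, we then apply it to $2\lambda^{-1/2}(|f|+|g|)$. We
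write $f(S)=\int_Sf$.

Consider triples $(R,u,v)$ with $R\in E$ and $|u-v|<\sqrt2R$. Such a triple
contributes to $\A_R(f,f)$ at its two \emph{outputs} $x=(u+v)/2\pm r$. Its
\emph{weight} is $f(u)f(v)r^{-1}\,du\,dv$. Call a set of triples
\emph{negligible} if its total weight is $O(\alpha\|f\|_1)$, or if its
outputs lie in a set of measure $O(\alpha\|f\|_1)$. By \eqref{eq:coarea} and
Chebyshev's inequality, a bounded number of negligible sets contribute at
most $1$ to $\B_E(f,f)$ outside a set of measure $O(\alpha\|f\|_1)$. Weights
and outputs are symmetric in $u,v$. Whenever we discard a negligible set, we
also discard the set obtained by interchanging $u$ and $v$.

In the rest of this section, $s=\sqrt2R-|u-v|$. Since
$4r^2=s(\sqrt2R+|u-v|)$,
\begin{equation}\label{eq:rs}
 r^2/R\leq s\leq3r^2/R,\qquad s\leq2r\leq2R.
\end{equation}
We have $|v-u^*|=|u-v^*|=s$, where $u^*=u\pm\sqrt2R$, $v^*=v\mp\sqrt2R$, and
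$\pm$ is the sign of $v-u$. The two signs are always treated separately. If
$x$ is an output, each of $u,v$ lies within $R$ of $x$, and within
$r+s/2\leq2r$ of one of the points $x\pm R/\sqrt2$.

For integrable $h\geq0$ and $\beta>0$, let
$\delta(y)=\dist(y,\{Mh\leq\beta\})$. Then
\begin{equation}\label{eq:mass}
 h([y-t,y+t])\leq2\beta(t+\delta(y)).
\end{equation}

\begin{lemma}\label{lem:potential}
For all $u$ and $R$, we have
$\int_{\{v:\,\delta(v)\leq2r\}}h(v)r^{-1}\,dv\lesssim\beta$.
\end{lemma}

\begin{proof}
On the part where $r\approx2^i$, \eqref{eq:rs} gives
$|v-u^*|\lesssim4^i/R$ and $\delta(u^*)\lesssim2^i\lesssim R$. By
\eqref{eq:mass}, this part contributes
$O(\beta2^i/R+\beta2^{-i}\delta(u^*))$. Now sum over $i$.
\end{proof}

Taking $\beta=1$ and removing the points $x$ with $Mh(x\pm R/\sqrt2)>1$, we
recover the single-radius estimate of Wei \cite{Wei}:
\begin{equation}\label{eq:wei}
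 |\{\A_R(h,h)>1\}|\lesssim\|h\|_1.
\end{equation}

Put $\rho(y)=\dist(y,\{Mf\leq\alpha\})$ and $D(y)=\dist(y,\{Mf\leq1/\alpha\})$.

\begin{lemma}\label{lem:reduction}
Outside a bounded number of negligible sets, all triples satisfy
\begin{equation}\label{eq:remaining}
 10s<\rho(w)\leq2r\leq2N\rho(w)\qquad\text{for }w=u\text{ and }w=v.
\end{equation}
\end{lemma}

\begin{proof}
If $D(u)>R$ or $\rho(u)>2r$, each output $x$ satisfies $Mf(x)>1/\alpha$ or
$Mf(x\pm R/\sqrt2)>\alpha$. These points form a set of measure
$O((\alpha+N/\alpha)\|f\|_1)$. By Lemma~\ref{lem:potential}, the triples with
$D(v)\leq2r$ have weight $O(N\alpha^{-1}\|f\|_1)$. Discard both sets.

We now have $2r<D(u)\leq R$. If $\rho(v)\leq10s$, then $\rho(u^*)\leq11s$.
For fixed $u$, \eqref{eq:mass} bounds the integral of $f(v)r^{-1}$ over these
triples by a constant times
\[
 \sum_{R\in E,\ R\geq D(u)}\ \sum_{2^i\leq D(u)}2^{-i}\alpha\,4^i/R
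 \lesssim\alpha.
\]
So they are negligible too.

When $10s<\rho(v)$, we have $\rho(v)\approx\rho(u^*)$ and
$|v-u^*|\leq\rho(u^*)$. Thus \eqref{eq:mass} gives, for all $R$, $u$ and
$K\geq1$,
\begin{equation}\label{eq:gain}
 \int_{\{v:\ 10s<\rho(v)\leq2r/K\}}f(v)r^{-1}\,dv\lesssim\alpha/K.
\end{equation}
Taking $K=N$ and summing over $R$ disposes of the triples with
$r>N\rho(v)$.
\end{proof}

\subsection{A covering lemma}
Let $P$ range over the maximal dyadic intervals with
$\dist(P,\{Mf\leq\alpha\})\geq|P|$. They partition $\{\rho>0\}$. On $P$ we
have $|P|\leq\rho\leq4|P|$, and $f(P)\leq9\alpha|P|$ by \eqref{eq:mass}.

The next lemma is in the spirit of the decomposition by length and thickness
in \cite{STW}. We charge a fixed price for each interval, and obtain nested
minimizers as in the cost-complexity pruning of trees \cite{BFOS}.

\begin{lemma}\label{lem:cover}
For each $P$ and $T\in2^\Z$ there is a finite family $\I_T(P)$ of disjoint
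dyadic subintervals of $P$ with the following properties. Here $U_T$ is the
union of all members of all the families $\I_T(P)$.
\begin{enumerate}
\item[(i)] $U_T$ decreases as $T$ increases.
\item[(ii)] $\alpha f(J\setminus U_T)\leq\sqrt{T|J|}+|P|$ for every dyadic
$J\subset P$.
\item[(iii)] $\alpha f(I)\geq\sqrt{T|I|}+|P|$ for every $I\in\I_T(P)$.
\item[(iv)] $\sum_T\sum_{I\in\I_T(P)}\sqrt{T|I|}\leq4\alpha f(P)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a dyadic $J\subset P$ and a finite family $\I$ of disjoint dyadic
subintervals of $J$, define
\[
 c_T(\I;J)=\sum_{I\in\I}\bigl(\sqrt{T|I|}+|P|\bigr)
 +\alpha f\Bigl(J\setminus\bigcup\I\Bigr).
\]
Deleting an interval with $\alpha f(I)\leq|P|$ lowers this cost, and there
are only finitely many other intervals because $f$ is bounded. So the
minimum is attained. Call $J$ \emph{$T$-saturated} if $\{J\}$ attains it, and
let $\I_T(P)$ consist of the maximal $T$-saturated intervals. Comparison with
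the empty family gives (iii).

If $\I$ is nonempty, $c_T(\I;J)-c_T(\{J\};J)$ is affine in $\sqrt T$ and
nonnegative at $T=0$. If $\I$ is empty, it decreases in $T$. Hence a
$T$-saturated interval is $T'$-saturated for $T'<T$. This proves (i).

Every member of a minimizer for $P$ is saturated, and so lies in some
$J\in\I_T(P)$. Replacing the members inside each such $J$ by $J$ does not
increase the cost. Thus $\I_T(P)$ is a minimizer for $P$. Property (ii) is
trivial if $J$ lies in a member of $\I_T(P)$. Otherwise it follows from
minimality, on replacing the members inside $J$ by $J$.

Let $\Psi(T)\in[0,\alpha f(P)]$ be the minimal cost for $P$. Testing with
$\I_T(P)$ gives
\[
 \Psi(T/4)\leq\Psi(T)-\frac12\sum_{I\in\I_T(P)}\sqrt{T|I|}.
\]
The sum over $T$ telescopes, which proves (iv).
\end{proof}

\begin{lemma}\label{lem:inU}
The triples that satisfy \eqref{eq:remaining} and $u\notin U_R$ form a
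negligible set.
\end{lemma}

\begin{proof}
Sort them by the number $K\in\{1,2,4,\dots\}$ with $K\leq2r/\rho(v)<2K$.

First suppose $u\notin U_{R/K^2}$. Fix $R$, $v$ and $K$. Then
$r\approx K\rho(v)$, and $u$ is at distance $s\approx K^2\rho(v)^2/R$ from
$v^*$. The interval $P$ containing $u$ satisfies
$s<|P|\approx\rho(v^*)\lesssim K\rho(v)$. So these points $u$ are covered by
$O(1)$ dyadic intervals of length about $K^2\rho(v)^2/R$, each inside such a
$P$. By Lemma~\ref{lem:cover}(ii), the integral of $f(u)r^{-1}$ over them is
at most a constant times
\[
 \frac1\alpha\Bigl(\frac1K+\frac{\rho(v^*)}{K\rho(v)}\Bigr).
\]
Only $K\gtrsim\rho(v^*)/\rho(v)$ occur, so the sum over $K$ is $O(1/\alpha)$.
The total weight is $O(N\alpha^{-1}\|f\|_1)$.

Next suppose $u\in U_{R/K^2}\setminus U_R$. For fixed $u$ and $K$, this holds
for at most $2\log_2K$ radii, by Lemma~\ref{lem:cover}(i). By
\eqref{eq:gain}, the total weight is
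$O(\alpha\|f\|_1\sum_KK^{-1}\log K)=O(\alpha\|f\|_1)$.
\end{proof}

\subsection{Proof of \eqref{eq:goal}}
It remains to treat the triples with \eqref{eq:remaining} and $u,v\in U_R$.
For $v\in P$ and $T>0$, let $J_T(v)$ be the largest dyadic interval with
$v\in J_T(v)\subset P$ and $|J_T(v)|\leq81N^2|P|^2/T$. For fixed $T$, any two
of these intervals are equal or disjoint, and
\begin{equation}\label{eq:JT}
 |J_T(v)|\approx\min\{\rho(v),N^2\rho(v)^2/T\}.
\end{equation}
Say that $v$ is \emph{concentrated at $R$} if
$f(J_{N^6R}(v))>\frac12f(J_R(v))$.

\smallskip\noindent\emph{Case 1: neither $u$ nor $v$ is concentrated at $R$.}
If $v\in I\in\I_R(P)$, then Lemma~\ref{lem:cover}(iii) gives
$\sqrt{R|I|}\leq9N|P|$. Hence $I\subset J_R(v)$ and
\[
 |P|/\alpha\leq f(J_R(v))\leq9\alpha|P|.
\]
The function $T\mapsto f(J_T(v))$ is nonincreasing, and it can be halved only
$O(\log N)$ times within this range. So there are $O(\log^2N)$ dyadic $R$
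such that $v\in U_R$ and $v$ is not concentrated at $R$. Let $f_R$ be the
restriction of $f$ to the set of such $v$. By \eqref{eq:wei},
\[
 \sum_{R\in E}|\{\A_R(f_R,f_R)>1\}|\lesssim\sum_{R\in E}\|f_R\|_1
 \lesssim(\log N)^2\|f\|_1\lesssim\alpha\|f\|_1.
\]

\smallskip\noindent\emph{Case 2: $v$ is concentrated at $R$.}
Fix $R$, $P$ and $I\in\I_R(P)$. We claim that the outputs of the triples with
$u\in I$ lie in a set of measure
\begin{equation}\label{eq:outputs}
 O\bigl(\sqrt{R|I|}+|P|/N\bigr).
\end{equation}
If there is such a triple, then $|I|\leq\rho(u)\leq2R$. When $s\leq|I|$, we
have $r\leq\sqrt{R|I|}$, and the outputs lie within $2\sqrt{R|I|}$ of
$I\pm R/\sqrt2$. This is acceptable.

Let $s>|I|$, and let $c$ be the center of $I\pm\sqrt2R$, with the sign of
$v-u$. Then $|v-c|\leq2s<\rho(v)/5$, so $\rho(v)\approx\rho(c)$. By
\eqref{eq:rs}, \eqref{eq:remaining} and \eqref{eq:JT},
\[
 |v-c|\lesssim\min\{\rho(c),N^2\rho(c)^2/R\}\approx|J_R(v)|.
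\]
Hence only $O(1)$ intervals $J_R(v)$ occur. Each contains at most one
interval of the form $J_{N^6R}(v)$ that carries more than half of its mass.
So $v$ lies in one of $O(1)$ intervals $I'=J_{N^6R}(v)$. Since
$\rho(v)\leq2r\leq2N\rho(u)\leq8N|P|$, \eqref{eq:JT} gives
$R|I'|\lesssim|P|^2/N^2$. Also $|I'|\leq2R$. On $I\times I'$, the quantity
$r^2$ varies by $O(R|I|+R|I'|)$. Therefore each of the two outputs varies by
$O(\sqrt{R|I|+R|I'|})$. This proves \eqref{eq:outputs}.

By Lemma~\ref{lem:cover}(iii) and (iv),
\[
 \sum_{R\in E}\sum_P\sum_{I\in\I_R(P)}\bigl(\sqrt{R|I|}+|P|/N\bigr)
 \leq5\alpha\|f\|_1.
\]
So the triples in Case~2 are negligible, and so are those in which $u$ is
concentrated. Outside a set of measure $O(\alpha\|f\|_1)$, the negligible
sets contribute at most $1$, and Case~1 contributes at most $1$. This proves
\eqref{eq:goal} and completes the proof of Theorem~\ref{thm:main}.

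\section{Applications}\label{sec:applications}

In this section $d\geq2$, and constants may also depend on $a$ and $b$.

\subsection{A smoothing estimate}
Let $S_th(x)=\int h(x-t\zeta)\,d\zeta$. The slicing formula of Jeong and Lee
\cite{JeongLee} reads
\begin{equation}\label{eq:slicing}
 \A_1(f,h)(x)=c_d\int f(u)T_uh(x)\,du,\qquad
 T_uh(x)=t^{d-2}S_th(x),\quad t=\sqrt{1-|x-u|^2},
\end{equation}
with $T_uh(x)=0$ for $|x-u|\geq1$. In particular,
\begin{equation}\label{eq:Linfty}
 |\A_R(f,h)|\lesssim\|h\|_\infty Mf.
\end{equation}
We use the following known estimate. There is $\delta_0>0$ such that
\begin{equation}\label{eq:localmax}
 \Bigl\|\sup_{1\leq t\leq2}|S_th|\Bigr\|_4\lesssim\Lambda^{-\delta_0}\|h\|_4
\end{equation}
whenever $\Lambda\geq1$ and $\widehat h$ is supported in
$\{\Lambda/2\leq|\xi|\leq2\Lambda\}$. For $d\geq3$ it follows from the $L^2$
estimate of Stein \cite{Stein1976} by interpolation with $L^\infty$. For
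$d=2$, see \cite{Bourgain,MSS}.

Let $\mathsf E_t$ denote averaging over the dyadic cubes of side $t$.

\begin{lemma}\label{lem:smoothing}
There is $\delta>0$ with the following property. If $R$ and $\epsilon\leq1$
are dyadic, $G\subset\{Mf\leq1\}$ and $\mathsf E_{\epsilon R}h=0$, then
$\|\A_R(f,h)\|_{L^4(G)}\lesssim\epsilon^\delta\|h\|_4$.
\end{lemma}

\begin{proof}
We may take $R=1$. The operator $T_u$ is bounded on $L^\infty$, and on $L^1$
by the computation that gave \eqref{eq:coarea}. Suppose first that
$\widehat h$ is supported where $\Lambda/2\leq|\xi|\leq2\Lambda$, with
$\Lambda\geq16$. On the set of $x$ with $t\geq\Lambda^{-1/2}$, dyadic
rescalings of \eqref{eq:localmax} bound the $L^4$ norm of $T_uh$ by
$C\Lambda^{-\delta_0/2}\|h\|_4$. On the remaining set, the kernel of $T_u$
lives where $|x-v|=t<\Lambda^{-1/2}$. There $|u-v|\leq5/4$ and $r\approx1$,
so $\zeta$ lies in a cap of measure $O(\Lambda^{-1/2})$. This part of $T_u$
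therefore has norm $O(\Lambda^{-1/2})$ on $L^1$, and $O(\Lambda^{-1/8})$ on
$L^4$. So $\|T_uh\|_4\lesssim\Lambda^{-\delta}\|h\|_4$ with
$\delta=\min\{\delta_0/2,1/8\}$.

If $\mathsf E_\epsilon h=0$, the inhomogeneous Littlewood--Paley piece of $h$
at frequency $\Lambda\geq1$ has $L^4$ norm
$O(\min\{1,\epsilon\Lambda\}\|h\|_4)$. Summing over $\Lambda$ gives
$\|T_uh\|_4\lesssim\epsilon^\delta\|h\|_4$. We may first restrict $h$ to the
dyadic unit cubes that meet $B(u,2)$. Hence
$\|T_uh\|_4\lesssim\epsilon^\delta\|h\|_{L^4(B(u,C))}$. For $x\in G$,
H\"older's inequality in \eqref{eq:slicing} gives
$|\A_1(f,h)(x)|^4\lesssim\int|f(u)||T_uh(x)|^4\,du$. Therefore
\[
 \int_G|\A_1(f,h)|^4\lesssim\epsilon^{4\delta}\int|h(v)|^4
 \int_{\{u\in B(v,C):\ \dist(u,G)\leq1\}}|f(u)|\,du\,dv
 \lesssim\epsilon^{4\delta}\|h\|_4^4.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:orlicz}(a) and Corollary~\ref{cor:range}}
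As in the linear $L\log L$ theory \cite{ChristStein}, we combine smoothing
with a Calder\'on--Zygmund decomposition. Let $f,g\geq0$, and put
\[
 \tilde f=\Phi_a(f)\one_{\{f>1\}},\qquad
 \tilde g=\Phi_b(g)\one_{\{g>1\}},\qquad
 G=\{M(\tilde f+\tilde g)\leq1\}.
\]
We may assume $\tilde f,\tilde g\in L^1$. Then
$|G^c|\lesssim\|\tilde f\|_1+\|\tilde g\|_1$. For $n\geq1$, let
$f_n=f\one_{\{2^{n-1}<f\leq2^n\}}$ and $f^n=f\one_{\{f>2^{n-1}\}}$, and
define $g_n,g^n$ likewise. We have
\[
 f\otimes g\leq f\otimes1+1\otimes g
 +\sum_{n\geq1}f^n\otimes g_n+\sum_{n\geq1}f_n\otimes g^n.
\]
On $G$ we have $Mf,Mg\leq2$, so the first two terms contribute $O(1)$ by
\eqref{eq:Linfty}. By symmetry it suffices to treat the first sum. Note that
$Mf^n\leq\min\{1,Cn^{-a}\}$ on $G$.

Decompose $G^c$ into dyadic Whitney cubes $Q$, whose sides satisfy
$\ell(Q)\leq\dist(Q,G)\lesssim\ell(Q)$. The function $g_n$ vanishes almost
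everywhere on $G$. Let $\bar g_n$ equal the mean of $g_n$ on each $Q$, and
$0$ on $G$. Then $\sum_n\bar g_n\lesssim1$, so
$\sum_n\A_R(f^n,\bar g_n)\lesssim1$ on $G$. Put $w_n=g_n-\bar g_n$ and
$\epsilon_n=2^{-n\lceil1/\delta\rceil}$.

The function $\mathsf E_{\epsilon_nR}(w_n\one_Q)$ vanishes if
$\ell(Q)\leq\epsilon_nR$. Otherwise it is supported in $Q$, and it does not
affect the averages of radius $R$ on $G$ if $\ell(Q)>R$. So each $Q$ matters
for $O(n)$ radii. By Lemma~\ref{lem:L1} and $1-a\leq b$,
\begin{equation}\label{eq:low}
 \sum_n\sum_{R\in2^\Z}\|\A_R(f^n,\mathsf E_{\epsilon_nR}w_n)\|_{L^1(G)}
 \lesssim\sum_nn^{1-a}\|g_n\|_1\lesssim\|\tilde g\|_1.
\end{equation}

Let $\Delta_t=\mathsf E_{t/2}-\mathsf E_t$. Interpolation between $L^2$ and
$L^\infty$ gives $\sum_{t\in2^\Z}\|\Delta_th\|_4^4\lesssim\|h\|_4^4$. Write
$w_n-\mathsf E_{\epsilon_nR}w_n=\sum_{i\geq0}\Delta_{2^{-i}\epsilon_nR}w_n$.
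By Lemma~\ref{lem:smoothing},
\begin{align*}
 \Bigl\|\sup_R|\A_R(f^n,w_n-\mathsf E_{\epsilon_nR}w_n)|\Bigr\|_{L^4(G)}
 &\lesssim\sum_{i\geq0}(2^{-i}\epsilon_n)^\delta
 \Bigl(\sum_R\|\Delta_{2^{-i}\epsilon_nR}w_n\|_4^4\Bigr)^{1/4}\\
 &\lesssim2^{-n}\|g_n\|_4\leq2^{-n/4}\|\tilde g\|_1^{1/4}.
\end{align*}
This is summable in $n$. Chebyshev's inequality, applied to this sum and to
\eqref{eq:low}, proves \eqref{eq:modular}.

For the corollary, the failure at $(1,1)$ is in \cite{LLWW}, and it also
follows from Theorem~\ref{thm:main}. If $p$ or $q$ is infinite, use
\eqref{eq:Linfty}. Otherwise we may assume $q>1$ and $\|f\|_p=\|g\|_q=1$.
Apply \eqref{eq:modular} with $(a,b)=(0,1)$ to $\lambda^{-r/p}f$ and
$\lambda^{-r/q}g$. Since $\Phi_0(t)\leq t^p$ and $\Phi_1(t)\lesssim_qt^q$ for
$t>1$, we get $|\{\Bl(f,g)>C\lambda\}|\lesssim_q\lambda^{-r}$. \qed

\subsection{Proof of Theorem~\ref{thm:orlicz}(b)}
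We need examples with linear growth whose heights are not much more than
exponential in $N$.

\begin{proposition}\label{prop:depth}
Let $m\geq1$ and $B\geq2$ be integers, and let $N=B^m$. There are $f,g\geq0$,
supported in a ball depending only on $d$, such that
\[
 \|f\|_1,\|g\|_1\leq1,\qquad\|f\|_\infty,\|g\|_\infty\leq2^{CmBN},\qquad
 |\{\Bl(f,g)>cN\}\cap B(0,C)|\geq c\,4^{-4m}.
\]
\end{proposition}

\begin{proof}
We apply Proposition~\ref{prop:placement} with Cantor measures as profiles.
Put $k=2d-1$ and $E=\{R_0,\dots,R_{N-1}\}$, where $R_j=2^{j+1-N}$. Let
$\ell_j=c_0R_j$, where $c_0=c_0(d)$ is dyadic and $2c_0\sqrt d\leq1/8$. Both
families of cubes consist of the dyadic cubes of side $\rho=\ell_0$ in
$[0,1)^d$, with weights $\rho^d$. Put $(U,V)\in\Pi_{R_j}$ if the smallest
dyadic cube containing $U$ and $V$ has side $2\ell_j$. These pairs have total
weight $(2^d-1)\ell_j^d\approx R_j^d$. The function in \eqref{eq:H2} is at
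most $9^d$ and is supported in a fixed ball.

\smallskip\noindent\emph{Labels.}
Let $\mathcal T$ be the family of integer intervals
$[lB^h,(l+1)B^h)\subset[0,N)$ with $0\leq h<m$. For each $T\in\mathcal T$,
give every dyadic cube of side $\ell_{\min T}$ a label $0$ or $1$. All labels
are independent and uniform. Let $\xi_T(U)$ be the label of the cube
containing $U$. Put $p_U(-1)=q_V(-1)=0$ and, for $0\leq i<N$,
\[
 p_U(i)=-2kB\sum_{T\ni i}|T|\,(1-\xi_T(U)),\qquad
 q_V(i)=ki-2kB\sum_{T\ni i}|T|\,\xi_T(V),
\]
where $|T|$ is the number of elements of $T$. For $(U,V)\in\Pi_{R_j}$,
\begin{equation}\label{eq:tent}
 p_U(i)+q_V(i)\leq kj-k|i-j|\qquad(0\leq i<N).
\end{equation}
This is clear for $i\leq j$. For $i>j$, take the largest $T\in\mathcal T$
that contains $i$ but not $j$. Then $B|T|>i-j$ and $\min T>j$. The latter
gives $\xi_T(U)=\xi_T(V)$. So the left side of \eqref{eq:tent} is at most
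$ki-2k(i-j)$, as required.

Call the pair \emph{selected} if $\xi_T(U)=1$ and $\xi_T(V)=0$ for all
$T\ni j$. In that case $p_U(j)+q_V(j)=kj$. There are $m$ such intervals, and
$\min T\leq j$ for each. So the $2m$ labels involved are independent, and the
pair is selected with probability $4^{-m}$. Fix labels for which
\begin{equation}\label{eq:selected}
 \frac1N\sum_jR_j^{-d}\rho^{2d}\,\#\{\text{selected pairs in }\Pi_{R_j}\}
 \gtrsim4^{-m}.
\end{equation}

\smallskip\noindent\emph{Profiles.}
For $0\leq i<N$, let
\[
 w_i=k+2kB\sum_{T:\ \min T=i\text{ or }\max T=i-1}|T|.
\]
This bounds the increments of $p_U$ and $q_V$ from $i-1$ to $i$ in absolute
value. Put $D=4\sum_iw_i$, so that $N\leq D\lesssim mBN$. Divide
$\{1,\dots,D\}$ into consecutive blocks of lengths $4w_0,\dots,4w_{N-1}$. In
block $i$, declare the first $2w_i-p_U(i)+p_U(i-1)$ positions \emph{free} for
$U$. Define the free positions for $V$ in the same way, using $q_V$. Let
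\[
 X_U=\sum_{t\text{ free for }U}\beta_t2^{D-t},\qquad
 Y_V=\sum_{t\text{ free for }V}\beta_t'2^{D-t},
\]
where all $\beta_t,\beta_t'$ are independent and uniform in $\{0,1\}$. The
profiles are $F_U=\Ex\,\chi(\cdot-X_Ue_1)$ and $G_V=\Ex\,\chi(\cdot-Y_Ve_2)$.

Fix a selected pair in $\Pi_{R_j}$. Let $n_U(t)$ and $n_V(t)$ count the free
positions up to $t$, and put $\gamma(t)=t-n_U(t)-n_V(t)$. At the end of block
$i$ we have $\gamma=p_U(i)+q_V(i)$. Within that block, $\gamma$ has slope
$-1$ for at least $w_i$ steps, then is constant for at most $2w_i$ steps, and
then has slope $1$. So the sum of $2^{\gamma(t)}$ over the block is bounded
by a constant times the sum of its values at the two ends. By \eqref{eq:tent},
\begin{equation}\label{eq:gamma}
 \sum_{t=0}^D2^{\gamma(t)}\lesssim2^{kj},\qquad
 \gamma(t_j)=kj\quad\text{at the end $t_j$ of block $j$.}
\end{equation}

\smallskip\noindent\emph{Good directions.}
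Fix $u\in U$ and $v\in V$. Put $h=2^{kj-D}$ and
$\Psi_\zeta=\Rad(F_U,G_V)(\omega_R(u,v,\zeta),\cdot)$. This function is the
law of $y_1X_U+z_2Y_V$, convolved with a uniformly bounded probability
density supported in $[-1,1]$. The vector $(X_U,Y_V)$ lies in
$2^{n_U(t_j)+n_V(t_j)}$ squares of side $2^{D-t_j}$. By \eqref{eq:gamma}, the
support of $\Psi_\zeta$ has measure $O(1/h)$. Hence, for a small $c_1>0$,
\begin{equation}\label{eq:half}
 \int_{\{\Psi_\zeta\geq c_1h\}}\Psi_\zeta\geq1/2.
\end{equation}
Next we use the energy argument of Kaufman \cite{Kaufman}. Let $Z$ be the
difference of two independent copies of $(X_U,Y_V)$. Then $|Z|_\infty<2^D$
and $\mathbb P(|Z|_\infty<2^{D-t})\leq9\cdot2^{-n_U(t)-n_V(t)}$. By
\eqref{eq:transversal} and \eqref{eq:gamma},
\[
 \int\|\Psi_\zeta\|_2^2\,d\zeta
 \lesssim\int\mathbb P(|y_1Z_1+z_2Z_2|\leq2)\,d\zeta
 \lesssim\Ex\frac1{1+|Z|}\lesssim2^{-D}\sum_{t=0}^D2^{\gamma(t)}\lesssim h.
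\]
So $\|\Psi_\zeta\|_2^2\lesssim h$ for at least half of all $\zeta$. For these
$\zeta$, \eqref{eq:half} and Cauchy--Schwarz give
$|\{\Psi_\zeta\geq c_1h\}|\gtrsim1/h$.

Put $H=c_12^{k(N-1)-D}$, so that $H_{R_j}=c_1h$. By \eqref{eq:selected}, the
configuration is admissible with $\eta\approx4^{-m}$. We may take
$\Gamma=2^{CD}$. Apply Proposition~\ref{prop:placement} with the least
permitted $n$, and replace $f,g$ by their absolute values. Since
$s^{-d}\leq2^{C'D}$ and $E\subset(0,1]$, all the assertions follow.
\end{proof}

Now let $a+b<1$, and fix $m$ with $(a+b)(m+1)<m$. Divide the two functions of
Proposition~\ref{prop:depth} by $(BN)^a$ and $(BN)^b$, and call the results
$f_B$ and $g_B$. Then $\int\Phi_a(f_B)+\int\Phi_b(g_B)\lesssim_m1$. Moreover,
\[
 \Bl(f_B,g_B)>cB^{m-(a+b)(m+1)}
\]
on a set $S_B\subset B(0,C)$ with $|S_B|\gtrsim_m1$. Choose $B_l$ so that the
right side exceeds $8^l$, and put
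\[
 f=\sum_{l\geq1}2^{-l}f_{B_l},\qquad g=\sum_{l\geq1}2^{-l}g_{B_l}.
\]
By convexity, $\Phi_a(f)$ and $\Phi_b(g)$ are integrable. By positivity,
$\Bl(f,g)>2^l$ on $S_{B_l}$. Hence $\Bl(f,g)=\infty$ on $\limsup_lS_{B_l}$,
which has positive measure. \qed

\end{document}
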